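# Optimal concentration for Poisson functionals: missing factors, sharp constants and a change of intensity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bachmann and Peccati bounded the upper tail of a Poisson functional in terms of a one-sided variance proxy $V$. We prove a general inequality that brings their bounds to optimal form under the same hypotheses. For bounded $V$, the tail is at most $9$ times the Gaussian tail. For unbounded $V$, we find the best constant in their exponential Efron–Stein inequality. For increasing functionals, their Gaussian bound is the endpoint of a family of sharp inequalities with arbitrarily large exponents. Finally, we improve Reitzner's convex distance bound $e^{-r^2/4}$ to $60r^{-2}e^{-r^2/4}$, which is optimal up to the constant $60$.

## 1. Setting and previous results

Let $\eta$ be a Poisson process with $\sigma$-finite intensity $\mu$ on a space $\mathbb X$ with countably generated $\sigma$-field. For a real functional $F=F(\eta)$, put
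$$
V=V(F)=\int (F(\eta)-F(\eta+\delta_\omega))_+^2\,\mu(d\omega)+\int (F(\eta)-F(\eta-\delta_\omega))_+^2\,\eta(d\omega).
$$
This is $V^+$ in [BP], whose arXiv numbering we follow. Their $V^-$ is $V(-F)$, so lower tails are obtained by replacing $F$ with $-F$. If $\mathbb EV<\infty$, then $F$ is integrable [BP, Lemma 4.1]. If $\mathbb EV=0$, then $F$ is constant, and we exclude this case. Throughout, $Z$ is standard Gaussian and $\bar\Phi(x)=\mathbb P(Z\ge x)$.

The main theorem of Bachmann and Peccati is [BP, Theorem 3.2]. We consider its case $\beta=0$, the one used in their applications. For $\lambda,\theta>0$ with $\rho=\sqrt{\lambda\theta/2}<1$, it states that
$$
\log \mathbb Ee^{\lambda(F-\mathbb EF)}\le \frac{\rho^2}{1-\rho^2}\,\log \mathbb Ee^{\lambda V/\theta}. \tag{1}
$$
This is the Poisson version of inequalities of Bobkov–Götze [BG] and Boucheron–Lugosi–Massart [BLM]; see [BBBR] for later related work. If $V\le c$, it gives
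$$
\mathbb P(F\ge \mathbb EF+x\sqrt c)\le e^{-x^2/2}. \tag{2}
$$
If $F\ge0$ and $V\le cF^\alpha$ with $0\le\alpha<2$, then $F$ is integrable and, with $\gamma=1-\alpha/2$,
$$
\mathbb P(F\ge r)\le\exp\Big(-\frac{(r^\gamma-(\mathbb EF)^\gamma)^2}{2c}\Big),\qquad r\ge \mathbb EF \tag{3}
$$
[BP, Corollary 3.6].

For a finite configuration $\xi$ and a set $A$ of finite configurations, the convex distance is
$$
d_T(\xi,A)=\sup_{a\ge0,\ \int a^2d\xi\le1}\ \inf_{\nu\in A}\int a\,d(\xi-\nu)_+ .
$$
For finite $\mu$, Reitzner [R] proved
$$
\mathbb P(\eta\in A)\,\mathbb P(d_T(\eta,A)\ge r)\le e^{-r^2/4}. \tag{4}
$$
The version in [BP] has $e^{-r^2/10}$.

The closest later results are the following.

- Gozlan, Herry and Peccati [GHP] recovered (4) by optimal transport and extended it to $\sigma$-finite intensities.
- Gusakova–Sambale–Thäle [GST] and Adamczak–Polaczyk–Strzelecki [APS] proved $\|(F-\mathbb EF)_+\|_r\le C\sqrt r\,\|\sqrt V\|_r$. This needs no exponential moment, but does not sharpen (2).
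- Bonnet and Gusakova [BoG] obtained the tail exponent $r^{1/k}\log r$ for $U$-statistics of order $k$, under growth conditions on integrals of the kernel. This adds a logarithm to the subgraph count bounds of [BP, BR]. Adamczak and Kutek [AK] gave multilevel bounds in terms of kernel norms.

To my knowledge, (1)–(4) remain the best known bounds under their own hypotheses. The "missing factor" $1/x$ in bounds such as (2) is classical for sums and martingales [T, P]. Those results do not apply directly here, because $V\le c$ is not a bound on a predictable quadratic variation.

## 2. New results

For $x\ge0$, put
$$
T_C(x)=\min(1,C/x)\,e^{-x^2/2}.
$$
The usual Mills ratio bounds give $T_C\le\sqrt{2\pi}(C+1/C)\bar\Phi$. In particular, $T_3\le 9\bar\Phi$ and $T_8\le21\bar\Phi$.

A *density* is a bounded random variable $f\ge0$ with $\mathbb Ef=1$. For $y\ge0$ and $L\in[1,\infty]$, define
$$
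\mathcal E^L_y(Y)=\sup\{\mathbb E[fY]:\ f\le L\text{ a density},\ \mathbb E[f\log f]\le y^2/2\},\qquad \sigma_L(y)=\sqrt{\mathcal E_y^L(V)}.
$$
For $L=\infty$, $\mathcal E^L_y$ is known as the entropic value-at-risk. The entropy inequality $\mathbb E[fY]\le\log\mathbb Ee^Y+\mathbb E[f\log f]$ and Jensen's inequality give
$$
\sigma_L(y)^2\le\frac{\log \mathbb Ee^{sV}+y^2/2}{s}\quad(s>0),\qquad \sigma_L(y)\le L^{1/r}\|\sqrt V\|_r\quad (r\ge2). \tag{5}
$$

**Theorem 1.** Let $0<\mathbb EV<\infty$ and $x>0$.

(a) For every $L\in[2/T_8(x),\infty]$,
$$
\mathbb P\Big(F\ge \mathbb EF+\int_0^x\sigma_L(y)\,dy\Big)\le T_8(x)\le 21\,\bar\Phi(x).
$$

(b) $\mathcal E_x^\infty(F)\le \mathbb EF+\int_0^x\sigma_\infty(y)\,dy$.

(c) If $V\le c$ almost surely, then
$$
\mathbb P(F\ge \mathbb EF+x\sqrt c)\le T_3(x)\le 9\,\bar\Phi(x).
$$

No bound smaller than $\bar\Phi(x)$ is possible in (a) or (c). With finite $L$, part (a) needs no exponential moment of $V$.

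**Corollary 2.** (a) Under the hypotheses of (1),
$$
\log \mathbb Ee^{\lambda(F-\mathbb EF)}\le \rho\operatorname{artanh}(\rho)\,\log \mathbb Ee^{\lambda V/\theta}.
$$
The constant is best possible for every $\rho\in(0,1)$.

(b) Under the hypotheses of (3),
$$
\mathbb P(F\ge r)\le T_8\Big(\frac{r^\gamma-(\mathbb EF)^\gamma}{\max(\gamma,1/2)\sqrt c}\Big).
$$
For $\alpha\le1$, $T_8$ cannot be replaced by anything smaller than $\bar\Phi$.

Thus the pole in (1) becomes a logarithm. For $\alpha\ge1$, which includes edge and subgraph counts, the exponent in (3) is multiplied by four.

For increasing functionals, the exponent can be improved by an unbounded factor. Call $F$ *increasing* if $F(\xi+\xi')\ge F(\xi)$ for all configurations $\xi,\xi'$. We allow the value $+\infty$, provided $F(\eta)$ is almost surely finite. Write $\mathbb E_t$ for expectation at intensity $t\mu$, and put
$$
\chi(z)=e^{-z}-1+z,\qquad t(z)=\Big(\frac{\sinh(z/2)}{z/2}\Big)^2 .
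$$

**Theorem 3.** Let $F$ be increasing, with $V\le c$ almost surely. For $z,\lambda,r>0$ and $t=t(z)$,
$$
\log\mathbb Ee^{\lambda F}\le\lambda\mathbb E_tF+c\lambda^2\frac{\chi(z)}{z^2},\qquad
\mathbb P(F\ge\mathbb E_tF+r)\le\exp\Big(-\frac{z^2}{\chi(z)}\cdot\frac{r^2}{4c}\Big).
$$
The constant $z^2/\chi(z)$ is best possible for every $z$, and it is at least $2+\log t$.

The endpoint $z=0$, $t=1$ is (2).

**Corollary 4.** Let $F$ be a $U$-statistic of order $k$ with nonnegative kernel that satisfies the hypotheses of (3). For every $t\ge1$ and $r>0$,
$$
\mathbb P(F\ge r)\le\exp\Big(-\frac{2+\log t}{4c}\big(r^\gamma-(t^k\mathbb EF)^\gamma\big)_+^2\Big).
$$
In particular, $-\log\mathbb P(F\ge r)\ge(1-o(1))\,r^{2-\alpha}\log r/(4ck)$ as $r\to\infty$.

For subgraph counts, this order is due to [BoG]. What is new is that it follows, with an explicit constant, from the self-bounding hypothesis alone.

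**Theorem 5.** Let $\mathbb X$ be Polish, $\mu$ finite, and $A$ a Borel set of finite configurations with $\mathbb P(\eta\in A)>0$. Then $\mathbb P(\eta\in A)\le T_5(\mathbb Ed_T(\eta,A))$, and for all $r>0$,
$$
\mathbb P(\eta\in A)\,\mathbb P(d_T(\eta,A)\ge r)\le\min\Big(1,\frac{60}{r^2}\Big)e^{-r^2/4}.
$$
No bound smaller than $\bar\Phi(r/2)^2\sim\frac{2}{\pi r^2}e^{-r^2/4}$ is possible.

All optimality claims are proved in Section 7. The numerical constants $3,5,8,60$ are not claimed to be optimal.

## 3. Proof of Theorem 1

We run the Herbst argument on $F$ truncated just below the level of interest. If the tail were too heavy, the resulting gain in the logarithmic Sobolev inequality would make a finite quantity blow up.

### 3.1 The gain from truncation

Define a kernel $J$ by
$$
\int g(\eta')\,J(\eta,d\eta')=\int g(\eta+\delta_\omega)\,\mu(d\omega)+\int g(\eta-\delta_\omega)\,\eta(d\omega),
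$$
so that $V=\int(F(\eta)-F(\eta'))_+^2\,J(\eta,d\eta')$. For a bounded functional $G$ and $u>0$, put
$$
\Lambda(u)=\log\mathbb Ee^{uG},\quad f_u=e^{uG-\Lambda},\quad m=\Lambda'=\mathbb E[f_uG],\quad h=um-\Lambda=\mathbb E[f_u\log f_u].
$$
We use Wu's inequality [W] in the form
$$
h(u)\le\mathbb E\Big[f_u\int\chi\big(u(G(\eta)-G(\eta'))_+\big)\,J(\eta,d\eta')\Big]. \tag{6}
$$
This is [BP, Proposition 3.1] with $I=\{DG\le0\}$, combined with $1-(1+z)e^{-z}\le\chi(z)$ for $z\ge0$.

For $z\ge0$ we have
$$
\chi(z)\le\frac{z^2}{2+2z/3}\le\min\Big(\frac{z^2}2,\ \frac{(z+1/4)^2}{4}\Big). \tag{7}
$$
The first inequality says that $6-4z+z^2-(6+2z)e^{-z}\ge0$. This function is convex and vanishes at $0$ together with its derivative. The second follows from
$$
(z+\tfrac14)^2(2+\tfrac23z)-4z^2=\tfrac23z(z-\tfrac54)^2+\tfrac18 .
$$

**Lemma 6.** Let $b,n,\varepsilon>0$, $G=\max(-n,\min(F,b))$ and $B=\{F\ge b+\varepsilon\}$. Then $h(u)\le\frac{u^2}2\mathbb E[f_uV]$ for all $u>0$. If $u\varepsilon\ge1/4$, then
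$$
h(u)\le\frac{u^2}{2}\,\mathbb E\big[f_uV(1-\tfrac12\mathbf 1_B)\big]. \tag{8}
$$

*Proof.* Suppose $d=G(\eta)-G(\eta')>0$. Then $F(\eta)-F(\eta')\ge d$, so (6) and (7) give the first claim. On $B$ we even have $F(\eta)-F(\eta')\ge d+\varepsilon$. If $u\varepsilon\ge1/4$, it follows that on $B$,
$$
\chi(ud)\le\tfrac14(ud+\tfrac14)^2\le\tfrac14u^2(F(\eta)-F(\eta'))^2 .\qquad\square
$$

### 3.2 Proof of (b)

Fix $L$ and write
$$
\sigma=\sigma_L,\qquad v(h)=\sigma(\sqrt{2h})^2,\qquad R(y)=\int_0^y\sigma .
$$
The function $v$ is nondecreasing, with $v(0)=\mathbb EV>0$. It is concave because entropy is convex. If $v$ is infinite somewhere, it is infinite on $(0,\infty)$ and there is nothing to prove. Otherwise $v$ is continuous on $(0,\infty)$ and $v(h)/h$ is nonincreasing. Hence both $\sigma(y)$ and $y/\sigma(y)$ are nondecreasing.

Let $G$ be a nonconstant truncation as in Lemma 6, and suppose $f_u\le L$ for all $u$. Since $h'=um'>0$, the map $u\mapsto y=\sqrt{2h(u)}$ is a smooth increasing bijection from $(0,\infty)$ onto an interval $(0,y_*)$. Regard $u$ and $m$ as functions of $y$. Lemma 6 gives $y\le u\sigma(y)$, and therefore
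$$
\frac{dm}{dy}=\frac yu\le\sigma(y),\qquad m\le\mathbb EG+R(y),\qquad \operatorname{ess\,sup}G\le\mathbb EG+R(y_*). \tag{9}
$$
The last inequality is the limit of the second as $u\to\infty$. This way of integrating along the entropy is in the spirit of Otto and Villani [OV].

Now take $L=\infty$ and $b=n$, and let $f$ be a density with entropy at most $x^2/2$. If $x<y_*$, choose $u$ with $y=x$. The entropy inequality gives
$$
\mathbb E[fG]\le(\Lambda(u)+x^2/2)/u=m\le \mathbb EG+R(x).
$$
If $x\ge y_*$, the same bound follows from the last part of (9). Letting $n\to\infty$ with $f$ fixed proves (b).

### 3.3 Proof of (a)

Assume $\mathbb EF=0$. Let $B=\{F\ge R(x)\}$, and suppose for a contradiction that $p=\mathbb P(B)>T_8(x)$.

For $0<\varepsilon<R(x)$, put $b=R(x)-\varepsilon$. Since $\mathbb E\min(F,b)\le-\varepsilon p<0$, we can choose $n$ so that $\mathbb EG\le0$. On $B$, the truncation $G$ takes its maximal value $b>0$. Thus $G$ is nonconstant and $f_u\le1/p\le L/2$. By (9),
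$$
R(x)-\varepsilon\le R(y_*),\qquad y_*^2\le2\log(1/p). \tag{10}
$$
Letting $\varepsilon\to0$ gives $p\le e^{-x^2/2}$. This is already a contradiction if $x\le8$.

Let $x>8$, and choose
$$
x_0=x-2,\qquad\lambda_0=\frac{x_0}{\sigma(x_0)},\qquad\varepsilon=\frac1{4\lambda_0}\le\frac{\sigma(x_0)}{24}<R(x).
$$
Then (10) gives $y_*\ge x-1/24$. For $y\in(x_0,x-1/24)$ we have
$$
u\ge\frac y{\sigma(y)},\qquad \lambda_0\le\frac y{\sigma(y)}\le\frac43\lambda_0, \tag{11}
$$
so (8) applies. Put
$$
q=\mathbb E[f_u\mathbf 1_B],\qquad \Delta(y)=R(y)-m\ge0 .
$$

*A lower bound on $\Delta'$.* Consider the density $\tilde f=f_u(1-\frac12\mathbf 1_B)/(1-q/2)$, which is at most $L$. Since $m\le b$, we have $\mathbb E[\tilde fG]=(m-qb/2)/(1-q/2)\le m$. Hence
$$
\mathbb E[\tilde f\log\tilde f]\le \mathbb E[\tilde f\log f_u]-\log(1-q/2)\le h-\log(1-q/2).
$$
Since $v(h)/h$ is nonincreasing and $2h=y^2\ge36$, inequality (8) gives
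$$
\frac{y^2}{u^2}\le\Big(1-\frac q2\Big)v(h)\Big(1-\frac{\log(1-q/2)}h\Big)\le\sigma(y)^2\Big(1-\frac q2+\frac q{2h}\Big)\le\sigma(y)^2\Big(1-\frac{17q}{36}\Big).
$$
Taking square roots, we obtain
$$
\Delta'(y)=\sigma(y)-y/u\ge\tfrac{17}{72}\,\sigma(y)\,q. \tag{12}
$$

*A lower bound on $q$.* We have $q=p\exp(u(b-m)+y^2/2)$ and $b-m\ge0$. Convexity of $R$ gives $b-m\ge\sigma(y)(x-y)+\Delta-\varepsilon$. By (11),
$$
u(b-m)\ge y(x-y)+\lambda_0\Delta-\tfrac13 .
$$
Therefore
$$
q\ge p\exp\Big(\frac{x^2}2-\frac{(x-y)^2}2+\lambda_0\Delta-\frac13\Big). \tag{13}
$$

*Conclusion.* Combine (12) and (13) with $\lambda_0\sigma(y)\ge x_0\ge3x/4$ to get
$$
\big(-e^{-\lambda_0\Delta}\big)'\ge\tfrac{17}{96}\,e^{-1/3}\,x\,p\,e^{x^2/2}\,e^{-(x-y)^2/2}.
$$
The integral of the left side over $(x-2,x-1/24)$ is at most $1$. Since $\int_{1/24}^2e^{-s^2/2}ds>1.15$, we get $1\ge0.14\,x\,p\,e^{x^2/2}$. This contradicts $p>T_8(x)$.

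### 3.4 Proof of (c)

Assume $c=1$ and $\mathbb EF=0$. By (a), we may assume $x>3$. Let $B=\{F\ge x\}$ have probability $p>0$. Take $\varepsilon=1/(2x)$ and $b=x-\varepsilon$, and choose $G$ as above, with $\mathbb EG\le0$.

Put $D(u)=u^2/2-\Lambda(u)$. Then $(D/u)'=1/2-h/u^2\ge0$, and $D/u\to-\mathbb EG\ge 0$ as $u\to0$. So $D\ge0$. For $u\ge x/2$, inequality (8) gives
$$
D'\ge u\,(D/u)'\ge\frac u4\,\mathbb E[f_u\mathbf 1_B]=\frac{pu}4\,e^{ub-u^2/2+D}.
$$
Multiply by $e^{-D}$ and integrate. With $s=b-x/2\ge4x/9\ge4/3$, this yields
$$
1\ge\frac p4\int_{x/2}^\infty ue^{ub-u^2/2}du=\frac p4\sqrt{2\pi}\,e^{b^2/2}\Big(\frac x2\,\mathbb P(Z\ge-s)+\mathbb E(s+Z)_+\Big).
$$
The last bracket is at least $0.45x+4x/9\ge0.89x$, and $b^2\ge x^2-1$. Since $4\sqrt e/(0.89\sqrt{2\pi})<3$, we get $p\le T_3(x)$. $\square$

## 4. Proof of Corollary 2

**(a)** Let $K=\log\mathbb Ee^{\lambda V/\theta}$, which we may assume finite. By (5), $\lambda\sigma_\infty(y)\le\rho\sqrt{2K+y^2}$. Direct integration gives
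$$
\max_{x\ge0}\int_0^x\big(\rho\sqrt{\ell^2+y^2}-y\big)dy=\frac{\ell^2}2\rho\operatorname{artanh}\rho, \tag{14}
$$
with the maximum at $x_\ell=\rho\ell/\sqrt{1-\rho^2}$. By Theorem 1(b), every density $f$ therefore satisfies
$$
\lambda\mathbb E[f(F-\mathbb EF)]-\mathbb E[f\log f]\le K\rho\operatorname{artanh}\rho .
$$
Take $f$ proportional to $e^{\lambda F}\mathbf 1_{\{F\le n\}}$ and let $n\to\infty$.

**(b)** First let $\alpha\le1$ and $r>\mathbb EF$, and put $G=\min(F,r)$. If $F>r$ and $F'\ge0$, then $(r-F')_+\le(r/F)(F-F')_+$. Hence $V(G)\le cG^\alpha$. We may assume that $G$ is nonconstant.

Let $S(x)=\mathbb EG+\int_0^x\sigma_\infty$, with $\sigma_\infty$ defined from $V(G)$. Jensen's inequality and Theorem 1(b) give
$$
S'(x)^2\le c\,\mathcal E_x^\infty(G)^\alpha\le cS(x)^\alpha .
$$
Thus $S(x)^\gamma\le(\mathbb EF)^\gamma+\gamma\sqrt c\,x$. For $x=(r^\gamma-(\mathbb EF)^\gamma)/(\gamma\sqrt c)$ we get $S(x)\le r$, and Theorem 1(a) applied to $G$ proves the claim.

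Now let $\alpha>1$. For $0<s\le1$, $a>0$ and $0\le a'\le a$, we have $a^s-a'^s\le a^{s-1}(a-a')$. So
$$
V(F^s)\le F^{2s-2}V(F)\ \text{ on }\{F>0\},\qquad V(F^s)=0\ \text{ on }\{F=0\}. \tag{15}
$$
In particular, $V(F^{2\gamma})\le cF^{2\gamma}$. Apply the case $\alpha=1$ to $F^{2\gamma}$, and use $\mathbb EF^{2\gamma}\le(\mathbb EF)^{2\gamma}$. $\square$

## 5. Proofs of Theorem 3 and Corollary 4

The idea of varying the underlying measure during the Herbst argument is due to Alon et al. [A]. They used it for monotone Lipschitz functions of Bernoulli variables. Here the hypothesis is different, and we find the optimal path.

**Finite $\mu$ and bounded $F$.** The laws at intensities $e^s\mu$ are equivalent, with densities proportional to $e^{s\eta(\mathbb X)}$. Hence
$$
\Lambda(u,s)=\log\mathbb E_{e^s}e^{uF}
$$
is smooth. With $\Delta_\omega=F(\eta)-F(\eta-\delta_\omega)\ge0$, we have $\int\Delta_\omega^2\,\eta(d\omega)\le c$ almost surely at every intensity.

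Write $\langle\,\cdot\,\rangle=\mathbb E_{e^s}[e^{uF-\Lambda}\,\cdot\,]$. The Mecke formula and (6) give, respectively,
$$
\partial_s\Lambda=\big\langle\eta(\mathbb X)-e^s\mu(\mathbb X)\big\rangle=\Big\langle\int(1-e^{-u\Delta_\omega})\,\eta(d\omega)\Big\rangle,
$$
$$
u\,\partial_u\Lambda-\Lambda\le\Big\langle\int\chi(u\Delta_\omega)\,\eta(d\omega)\Big\rangle .
$$

For $w>0$, define the positive numbers
$$
d=2-(2+w)e^{-w},\qquad a=\frac wd,\qquad\kappa=\frac{1-(1+w)e^{-w}}{wd}.
$$
The function $g(r)=\kappa r^2-r+a(1-e^{-r})$ satisfies $g(0)=g(w)=g'(w)=0$ and $g'''>0$. By the Hermite remainder formula, for each $r\ge0$ there is $\zeta$ with $g(r)=g'''(\zeta)\,r(r-w)^2/6\ge0$. Equivalently,
$$
\chi(r)\le(a-1)(1-e^{-r})+\kappa r^2 .
$$
Consequently, for every $w>0$,
$$
u\,\partial_u\Lambda-\Lambda-(a-1)\,\partial_s\Lambda\le c\kappa u^2. \tag{16}
$$

For $0<w\le z$, follow the path
$$
u(w)=\frac{\beta w^2}{1-e^{-w}},\qquad s(w)=\log t(z)-\log t(w),
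$$
where $\beta$ is chosen so that $u(z)=\lambda$. Differentiation gives
$$
\frac{u'}u=\frac d{w(1-e^{-w})}>0,\qquad s'=-(a-1)\frac{u'}u,\qquad\kappa u'=\beta\Big(\frac w{1-e^{-w}}\Big)' .
$$
By (16), $\frac d{dw}(\Lambda/u)\le c\kappa u'$ along the path. As $w\to0$, we have $u\to0$ and $s\to\log t(z)$, so $\Lambda/u\to\mathbb E_tF$. Integrating, we obtain
$$
\frac{\Lambda(\lambda,0)}\lambda-\mathbb E_tF\le c\beta\Big(\frac z{1-e^{-z}}-1\Big)=c\lambda\frac{\chi(z)}{z^2}.
$$

**The general case.** Let $F$ be bounded, and let $\mathbb X_n\uparrow\mathbb X$ have finite measure. For configurations $\xi$ on $\mathbb X_n$, put
$$
F_n(\xi)=\mathbb EF(\xi+\eta|_{\mathbb X_n^c}).
$$
This functional is increasing, and $V(F_n)\le c$ by Jensen's inequality. Superposition and monotonicity give $\mathbb E_tF_n\le\mathbb E_tF$. By martingale convergence, $F_n(\eta|_{\mathbb X_n})\to F(\eta)$ almost surely. So the bound passes to $F$.

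For unbounded $F$, truncate at $\pm n$ and use Fatou's lemma. The truncated means converge to $\mathbb E_tF$, because $\mathbb E_tF_-\le\mathbb EF_-<\infty$. Markov's inequality then gives the tail bound.

**The bound $z^2/\chi(z)\ge2+\log t(z)$.** For $z\le8$, use (7) and $\log t(z)\le z^2/12\le2z/3$. For $z\ge8$, use $\chi(z)\le z$ and $\log t(z)\le z-2\log z$. This proves Theorem 3. $\square$

**Corollary 4.** The functional $F^\gamma$ is increasing, and $V(F^\gamma)\le c$ by (15). Jensen's inequality and the Mecke formula give $\mathbb E_tF^\gamma\le(t^k\mathbb EF)^\gamma$. Apply Theorem 3 to $F^\gamma$, or (3) if $t=1$. For the asymptotic statement, take $t^k=r/(\mathbb EF\log r)$. $\square$

## 6. Proof of Theorem 5

By inner regularity, we may assume that $A$ is compact. Adding all subconfigurations of its elements keeps $A$ compact, leaves $d_T$ unchanged, and can only increase $p=\mathbb P(\eta\in A)$. So assume that $A$ is closed under removing points.

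The optimization defining $d_T(\xi,A)$ now depends only on which of the finitely many subconfigurations of $\xi$ lie in $A$. We may therefore choose a maximizer $a(\xi,\cdot)\ge0$ measurably. It satisfies
$$
\int a(\xi,\omega)^2\xi(d\omega)\le1,\qquad d_T(\xi,A)\le\int a(\xi,\omega)\,(\xi-\nu)(d\omega)\quad(\nu\in A,\ \nu\le\xi). \tag{17}
$$
Put $m=\mathbb Ed_T(\eta,A)$. As in Marton's method [M], we bound $m$ by a coupling. We construct the coupling with a Doob transform.

**Step 1: thinning $\eta$ into $A$.** For $s\in[0,1]$, let $g_s(\xi)$ be the probability that $\xi$ plus a Poisson process of intensity $(1-s)\mu$ lies in $A$. For $\xi\in A$ we have $g_s(\xi)\ge e^{-\mu(\mathbb X)}$, and we set
$$
\pi_s(\xi,\omega)=\frac{g_s(\xi+\delta_\omega)}{g_s(\xi)}\in[0,1].
$$
For $\xi\notin A$, set $\pi_s=1$. For $\xi\in A$, the backward equation reads
$$
\partial_s\log g_s(\xi)=\int(1-\pi_s(\xi,\omega))\,\mu(d\omega). \tag{18}
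$$

Give each point $\omega$ of $\eta$ independent uniform marks $s,w\in[0,1]$. Visit the points in order of their times $s$, and accept a point if $w<\pi_s(\xi_{s-},\omega)$. Here $\xi_s$ is the configuration accepted by time $s$. Then $\xi_1\in A$ and $\xi_1\le\eta$. From now on, abbreviate $\pi_s(\xi_{s-},\omega)$ to $\pi$.

The process $\hat\xi$ of accepted pairs $(s,\omega)$ has stochastic intensity $\pi\,ds\,d\mu$. Let $\mathbb P_0$ be the law of a Poisson process of intensity $ds\,d\mu$. By the standard likelihood formula, the density of the law of $\hat\xi$ with respect to $\mathbb P_0$ is
$$
\prod_{(s,\omega)\in\hat\xi}\pi\ \cdot\ \exp\Big(\iint(1-\pi)\,d\mu\,ds\Big)=\frac{\mathbf 1_{\{\xi_1\in A\}}}p. \tag{19}
$$
The equality holds because, by (18), the left side telescopes to $g_1(\xi_1)/g_0(0)$.

**Step 2: bounding $m$.** Put
$$
\theta_s=\|1-\pi_s(\xi_{s-},\cdot)\|_{L^2(\mu)},\qquad\Theta=\int_0^1\theta_s\,ds,\qquad\Gamma^2=\int a(\eta+\delta_\omega,\omega)^2\mu(d\omega).
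$$
The Mecke formula and (17) give $\mathbb E\Gamma^2\le1$. Adding a marked point at time $s$ does not change $\xi_{s-}$. Hence (17) with $\nu=\xi_1$, the Mecke formula for the marked process, and Cauchy–Schwarz give
$$
m\le\mathbb E\iint a(\eta+\delta_\omega,\omega)(1-\pi)\,d\mu\,ds\le\mathbb E[\Gamma\Theta]\le\sqrt{\mathbb E\Theta^2}. \tag{20}
$$
Taking the expected logarithm in (19) gives
$$
\log\frac1p=\mathbb E\iint(\pi\log\pi+1-\pi)\,d\mu\,ds\ge\frac12\,\mathbb E\int_0^1\theta_s^2\,ds\ge\frac{m^2}2 .
$$
This proves $p\le T_5(m)$ when $m\le5$.

**Step 3: the missing factor.** Let $m>5$. Define the predictable function $k_s=(1-\pi)/\theta_s$, with $k_s=0$ if $\theta_s=0$. Then $k_s\ge0$ and $\|k_s\|_{L^2(\mu)}\le1$. Consider the path functional
$$
Y_t=\int_0^t\!\!\int k\,d\mu\,ds-\int_{[0,t]\times\mathbb X}k\,d\hat\xi .
$$
Under $\mathbb P_0$, it is a martingale with no positive jumps. We claim that, for $b>0$,
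$$
\mathbb E_{\mathbb P_0}(Y_1-b)_+^2\le\mathbb E(Z-b)_+^2\le\frac{2e^{-b^2/2}}{\sqrt{2\pi}\,b^3}. \tag{21}
$$

The first comparison is of a known type [P, KMP], and we include the argument. For $\tau>0$, let $\psi(s,y)=\mathbb E(y+\sqrt{1+\tau-s}\,Z-b)_+^2$. Then $\partial_s\psi=-\frac12\partial_y^2\psi$, and $\partial_y^2\psi$ is nonnegative and nondecreasing in $y$. The drift of $\psi(s,Y_s)$ at $Y_{s-}=y$ is
$$
\partial_s\psi+\int\big[\psi(s,y-k_s)-\psi(s,y)+k_s\,\partial_y\psi\big]d\mu\le\partial_s\psi+\tfrac12\partial_y^2\psi=0 .
$$
So $\psi(s,Y_s)$ is a nonnegative supermartingale, and letting $\tau\to0$ gives the first inequality in (21). The second follows from $e^{-(b+r)^2/2}\le e^{-b^2/2}e^{-br}$.

Return to the law of the accepted process. Since $\int k_s(1-\pi)\,d\mu=\theta_s$, we have $Y_1=\Theta+M$, where
$$
M=\iint k\pi\,d\mu\,ds-\int k\,d\hat\xi,\qquad\mathbb EM=0,\qquad\mathbb EM^2=\mathbb E\iint k^2\pi\,d\mu\,ds\le1 .
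$$
Take $b=\sqrt{m^2-5}$, and put $U=(Y_1-b)_+$ and $\varepsilon=\sqrt{\mathbb EU^2}$. Then $0\le\Theta\le b+U-M$, so (20) gives
$$
m^2\le b^2+2b\varepsilon+(1+\varepsilon)^2 .
$$
Thus $\varepsilon(2b+2+\varepsilon)\ge4$, which forces $\varepsilon\ge4/(2b+3)$.

On the other hand, (19) gives $p\varepsilon^2\le\mathbb E_{\mathbb P_0}(Y_1-b)_+^2$. Using (21), $b\ge\sqrt{20}$ and $m/b\le\sqrt{5}/2$, we obtain
$$
p\le\frac{e^{5/2}}{2\sqrt{2\pi}}\Big(1+\frac3{2b}\Big)^2\frac{e^{-m^2/2}}b\le\frac5m\,e^{-m^2/2}.
$$

**Step 4: the product bound.** By [BP, Proposition 8.3], $V(d_T(\cdot,A))\le1$. Theorem 1(c) therefore gives
$$
p\,\mathbb P(d_T(\eta,A)\ge r)\le T_5(m)\,T_3((r-m)_+).
$$
Put $s=m-r/2$. If $m\le r$, the exponential factors multiply to $e^{-r^2/4-s^2}$. If $m>r$, the right side is at most $e^{-r^2/2}$. So the product is always at most $e^{-r^2/4}$, and we may assume $r^2\ge60$.

If $s^2\ge r^2/8$, we gain a further factor $e^{-r^2/8}\le8/r^2$. Otherwise $0<m<r$, and we gain the factor
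$$
\frac{15\,e^{-s^2}}{m(r-m)}=\frac{60}{r^2}\cdot\frac{e^{-s^2}}{1-4s^2/r^2}\le\frac{60}{r^2}\,e^{-s^2+8s^2/r^2}\le\frac{60}{r^2}.\qquad\square
$$

## 7. Optimality

Let $\mu(\mathbb X)=n$, $N=\eta(\mathbb X)$ and $W=(n-N)/\sqrt n$. Then $W\to Z$ in law as $n\to\infty$. For every nondecreasing convex $C^1$ function $g$,
$$
V(g(W))=n\big(g(W)-g(W-n^{-1/2})\big)^2\le g'(W)^2 .
$$

**Theorem 1.** For $F=W$ we have $V=1$, and $\mathbb P(F\ge x)\to\bar\Phi(x)$.

**Corollary 2(a).** By scaling, take $\lambda=1$ and $\theta=2\rho^2$. With $x_\ell$ as in (14), let $F=g(W)$, where
$$
g(0)=0,\qquad g'(w)=\rho\sqrt{\ell^2+\min(w_+,x_\ell)^2}.
$$
Then $|\mathbb EF|=O(\ell)$ uniformly in $n$, and
$$
\limsup_n\log\mathbb Ee^{V/\theta}\le\frac{\ell^2}2+\log\mathbb Ee^{\min(Z_+,x_\ell)^2/2}\le\frac{\ell^2}2+\log(1+x_\ell).
$$
By (14),
$$
\liminf_n\log\mathbb Ee^F\ge g(x_\ell)+\log\bar\Phi(x_\ell)=\frac{\ell^2}2\rho\operatorname{artanh}\rho-O(\log\ell).
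$$
Letting $\ell\to\infty$ shows that the constant cannot be lowered.

**Corollary 2(b).** Let $0\le\alpha\le1$ and $F=(\ell+W)_+^{1/\gamma}$. Then $V\le\gamma^{-2}F^\alpha$, and $(\mathbb EF)^\gamma\le\sqrt{\ell^2+1}\le\ell+1/(2\ell)$. For $r^\gamma=(\mathbb EF)^\gamma+x$, the bound of the corollary is $T_8(x)$, while
$$
\mathbb P(F\ge r)\ge\mathbb P\big(W\ge x+1/(2\ell)\big).
$$
The right side tends to $\bar\Phi(x)$ as $n\to\infty$ and then $\ell\to\infty$.

*Remark.* Under $V\le aF+b$, the arXiv version of [BP, Theorem 3.7] prints the tail bound $\exp(-r^2/(2a\mathbb EF+2b+ar/3))$. The term $ar/3$ cannot be correct. Indeed, $F=W_+^2$ satisfies $V\le4F$, and its limiting tail is $e^{-r/2+o(r)}$. We do not use that statement.

**Theorem 3.** Let $F=\sum_{j\le N}j^{-1/2}$. This functional is increasing, with $V\le1$ and $2\sqrt N-2\le F\le2\sqrt N$. Since $e^{z/2}-\sqrt{t(z)}=e^{z/2}\chi(z)/z$, the event $\{N\ge e^zn\}$ implies $F\ge\mathbb E_tF+r_n$, where
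$$
r_n=2\sqrt n\,e^{z/2}\chi(z)/z-2 .
$$
By Cramér's theorem,
$$
-\log\mathbb P(N\ge e^zn)\sim n\,e^z\chi(z)\sim\frac{z^2}{\chi(z)}\cdot\frac{r_n^2}4 .
$$
So the constant cannot be increased for any $z$.

**Theorem 5.** Take $A=\{\xi:\xi(\mathbb X)\le n-r\sqrt n/2\}$. The constant weight $a=N^{-1/2}$ gives
$$
d_T(\eta,A)\ge\frac{N-n+r\sqrt n/2}{\sqrt N}.
$$
By the central limit theorem, the lower limit of the product in Theorem 5 is at least $\bar\Phi(r/2)^2$.
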